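\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{center}
{\LARGE\bf Complete intersection cycles and\\[1mm] the argument principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Villaflor Loyola expressed the class of a middle-dimensional complete intersection inside a smooth projective hypersurface through the residue of a Jacobian determinant. We give a short topological proof of this formula. On the affine cone, the differential form in the formula is, up to an exact form, a multiple of the Cauchy--Fantappi\`e kernel that counts the zeros of the equations of the cycle. The proof treats singular and non-reduced cycles directly. It also shows that the formula holds in de Rham cohomology, with no projection to a Hodge component. The formula for the periods of the cycle is obtained as a consequence.
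\end{abstract}

\section{Introduction}

Let $X=\{F=0\}\subseteq\P^{n+1}$ be a smooth complex hypersurface of degree $d$ and even dimension $n=2k$, with polarization $\theta$. By a theorem of Griffiths \cite{Gr}, the space $H^n(X,\C)$ is spanned by $\theta^k$ and by the residues of the rational forms $P\Omega/F^{q+1}$, where
$$
\Omega:=\iota_E(\dd x_0\wedge\cdots\wedge \dd x_{n+1}),\qquad E:=\sum_{j=0}^{n+1}x_j\frac{\partial}{\partial x_j}.
$$
It is natural to ask how the class of a $k$-dimensional subvariety is written in terms of these generators. For complete intersections the answer is the main theorem of Villaflor Loyola \cite[Theorem 1.1]{V1}. We prove it in the following form, with the normalizations described in \S\ref{sec:class}.

\begin{thm}
\label{thm:class}
Let $Z\subseteq X$ be a $k$-dimensional subscheme, cut out in $\P^{n+1}$ by homogeneous polynomials $f_1,\ldots,f_{k+1}$ of degrees $d_1,\ldots,d_{k+1}$. Choose homogeneous polynomials $g_i$ of degree $d-d_i$ such that $F=\sum_i f_ig_i$, and put
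$$
H:=(f_1,g_1,\ldots,f_{k+1},g_{k+1}),\qquad \Delta:=\det(\Jac(H)).
$$
Then the following equality holds in $H^n(X,\C)$:
\begin{equation}
\label{eq:class}
[Z]=\frac{\deg(Z)}{d}\,\theta^k-\frac{k!}{d}\,\res\left(\frac{\Delta\,\Omega}{F^{k+1}}\right).
\end{equation}
\end{thm}

In \cite{V1} the scheme $Z$ is reduced and the residue is replaced by its $(k,k)$-component. That statement is the $(k,k)$-component of \eqref{eq:class}. The remaining components of \eqref{eq:class} say that the residue already has pure type $(k,k)$. From Theorem \ref{thm:class} we also recover the period formula \cite[Theorem 1.2]{V1}.

\begin{thm}
\label{thm:periods}
Keep the notation of Theorem \ref{thm:class}, and let $J^F$ be the ideal generated by the partial derivatives of $F$. Given a homogeneous polynomial $P$ of degree $(d-2)(k+1)$, define $c\in\C$ by the congruence $P\Delta\equiv c\cdot\det(\Hess(F))\pmod{J^F}$. Then
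$$
\int_Z\res\left(\frac{P\,\Omega}{F^{k+1}}\right)=\frac{(\tpi)^k}{k!}\,c\,(d-1)^{n+2}.
$$
\end{thm}

The idea of the proof is visible when $n=0$. In that case $F=f_1g_1$ is a binary form, and Euler's identity gives
$$
\frac{\Delta\,\Omega}{F}=d_1\,\frac{\dd F}{F}-d\,\frac{\dd f_1}{f_1}.
$$
Taking residues we get \eqref{eq:class}, because $\dd f_1/f_1$ counts the zeros of $f_1$. For $n>0$ the same computation, done on the affine cone, again produces two terms. The first one is now exact. The second one is the kernel of the argument principle in several variables, which counts the common zeros of $f_1,\ldots,f_{k+1}$, and so its residue is the class of $Z$. Besides this computation we only need basic algebraic topology and the Lefschetz hyperplane theorem. The only integral to evaluate is the volume of a ball.

The earlier proofs that we know take place in \v{C}ech cohomology, and start from the cocycles of Carlson and Griffiths \cite{CG}. Movasati and Villaflor Loyola \cite{MV} treated linear cycles in Fermat varieties. In \cite{V1}, Theorem \ref{thm:periods} is proved first, by deforming to the case of a flag of smooth varieties from $Z$ to $\P^{n+1}$ and following an explicit cocycle through $k+1$ coboundary maps. The class is then deduced from Griffiths' theorem and a cup product formula. This method was extended to toric varieties in \cite{V2}. More recently, Favero and Kelly \cite{FK} computed the primitive Chern character of any coherent sheaf on $X$, by writing a cocycle for an Atiyah class and following it through a chain of connecting homomorphisms. Their answer is a Kapustin--Li type formula (compare \cite{PV}), which gives the primitive part of $[Z]$ in the Jacobian ring when applied to Tate's resolution. The results of \cite{V2,FK} cover more general situations than ours. On the other hand, our proof of Theorem \ref{thm:class} needs no cocycles, deformations, resolutions or duality in the Jacobian ring.

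The tools we use are classical. The topological residue and the Cauchy--Fantappi\`e formula are found in Leray \cite{Le}, and the use of this kernel to count zeros is known as the multidimensional logarithmic residue, see \cite{AY}. Our contribution is to recognize \eqref{eq:class} as an instance of it, by means of the identity \eqref{eq:key} below. In the proof of Theorem \ref{thm:periods} we use that the ideal generated by the $f_i$ and the $g_i$ annihilates the periods of $Z$. This fact, and the device of exchanging the $f_i$ with the $g_i$, are familiar from the study of Hodge loci, see \cite{Dan,Kl}.

\section{Cycle class map and residues}
\label{sec:class}

Cohomology has complex coefficients, and topological cycles are compact and piecewise smooth. We identify $Z$ with the algebraic cycle $\sum_j\mu_jZ_j$, where the $Z_j$ are its irreducible components and the $\mu_j$ are their multiplicities. As in \cite{V1}, cycle classes carry a power of $\tpi$. Thus $\theta$ is $\tpi$ times the integral class of a hyperplane section, and
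$$
\int_\gamma[Z]=(\tpi)^k\,(\gamma\cdot Z)\qquad\text{for all }\gamma\in H_n(X,\Z).
$$
Equivalently, $\int_X[Z]\wedge\omega=(\tpi)^k\int_Z\omega$ for all $\omega\in H^n(X)$.

\begin{dfn}
Let $Y$ be a smooth closed hypersurface of a complex manifold $M$, with a fixed tubular neighbourhood. For an $n$-cycle $\gamma$ in $Y$, let $D_\gamma$ be the $(n+2)$-chain swept out by the normal discs centred at the points of $\gamma$, each disc having its complex orientation. The \emph{Leray residue} $\Res:H^{n+1}(M\setminus Y)\to H^n(Y)$ is defined by
\begin{equation}
\label{eq:leray}
\int_\gamma\Res(\omega)=\frac{1}{\tpi}\int_{\partial D_\gamma}\omega .
\end{equation}
We put $\res:=(-1)^k\Res$.
\end{dfn}

The factor $(-1)^k$ is there only to match the sign convention of \cite{V1}, as we check in \S\ref{sec:final}. We use two standard properties of the residue. First, it commutes with pull-back by a holomorphic submersion, since the normal bundle of the preimage of $Y$ is the pull-back of that of $Y$. Second, residues on $X$ are primitive:
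\begin{equation}
\label{eq:prim}
\int_X\res(\omega)\wedge\theta^k=0\qquad\text{for all }\omega\in H^{n+1}(\P^{n+1}\setminus X).
\end{equation}
Indeed, they lie in the kernel of the Gysin map $H^n(X)\to H^{n+2}(\P^{n+1})$, see \cite[\S 6.1.1]{Vo}.

Let $p:\C^{n+2}\setminus\{0\}\to\P^{n+1}$ be the projection, and denote by $\widehat X$, $\widehat Z$, $\widehat Z_j$ the preimages of $X$, $Z$, $Z_j$. The punctured cone $\widehat X$ is a smooth hypersurface of $\C^{n+2}\setminus\{0\}$, with complement $U:=\{F\neq0\}$. Passing to the cone loses only the polarization.

\begin{lemma}
\label{lem:cone}
For $k\ge1$, the kernel of $p^*:H^n(X)\to H^n(\widehat X)$ is $\C\cdot\theta^k$.
\end{lemma}

\begin{proof}
By the Gysin sequence of the $\C^\times$-bundle $\widehat X\to X$, the kernel is $\theta\wedge H^{n-2}(X)$. By the Lefschetz hyperplane theorem, $H^{n-2}(X)=\C\cdot\theta^{k-1}$.
\end{proof}

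\section{Preliminaries on winding numbers}
\label{sec:winding}

The \emph{winding number} of a $(2k+1)$-cycle in $\C^{k+1}\setminus\{0\}$ is its class in $H_{2k+1}(\C^{k+1}\setminus\{0\},\Z)=\Z$, the generator being the boundary of the unit ball. The next lemma is the Cauchy--Fantappi\`e formula for the constant function $1$.

\begin{lemma}
\label{lem:CF}
On the affine quadric $B:=\{(u,v)\in\C^{k+1}\times\C^{k+1}:\sum_iu_iv_i=1\}$ consider the form $\lambda:=\sum_iv_i\,\dd u_i$. Then $\lambda\wedge(\dd\lambda)^k$ is closed, and for every $(2k+1)$-cycle $\Gamma$ in $B$
$$
\int_\Gamma\lambda\wedge(\dd\lambda)^k=(\tpi)^{k+1}\,w,
$$
where $w$ is the winding number of the image of $\Gamma$ under $(u,v)\mapsto u$.
\end{lemma}

\begin{proof}
The form is holomorphic of top degree on $B$, hence closed. Moving $v$ along a segment to $\bar u/|u|^2$, and then rescaling, we get a deformation retraction of $B$ onto the sphere $S:=\{(u,\bar u):|u|=1\}$. Thus $\Gamma$ is homologous to $w\cdot S$. By Stokes' theorem
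\begin{align*}
\int_S\lambda\wedge(\dd\lambda)^k&=\int_{|u|\le1}\Big(\sum_i\dd\bar u_i\wedge\dd u_i\Big)^{k+1}\\
&=(k+1)!\,(2\sqrt{-1})^{k+1}\cdot\frac{\pi^{k+1}}{(k+1)!}=(\tpi)^{k+1}.\qedhere
\end{align*}
\end{proof}

\begin{prop}[Argument principle]
\label{prop:arg}
In the situation of Theorem \ref{thm:class}, define on $U$ the forms
$$
\beta:=\frac{1}{F}\sum_ig_i\,\dd f_i,\qquad \kappa:=\beta\wedge(\dd\beta)^k.
$$
Then $\kappa$ is closed, and $\Res(\kappa)=p^*[Z]$ in $H^n(\widehat X)$.
\end{prop}

\begin{proof}
Write $f=(f_1,\ldots,f_{k+1})$ and $g=(g_1,\ldots,g_{k+1})$. The equation $F=\sum_if_ig_i$ says that $(f,g/F)$ maps $U$ to $B$, and this map pulls $\lambda$ back to $\beta$. So $\kappa$ is closed, and by \eqref{eq:leray} and Lemma \ref{lem:CF}, for every $n$-cycle $\gamma$ in $\widehat X$
$$
\int_\gamma\Res(\kappa)=(\tpi)^k\,w,
$$
where $w$ is the winding number of $f(\partial D_\gamma)$. Since $\int_\gamma p^*[Z]=(\tpi)^k(\gamma\cdot\widehat Z)$, we have to show that $w=\gamma\cdot\widehat Z$.

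Put $\gamma$ in general position, so that it meets the $\widehat Z_j$ transversally in $\widehat X$, at finitely many general points. As $\widehat Z\subseteq\widehat X$, these points are the only zeros of $f$ on $D_\gamma$, and $w$ is the sum of the local degrees of $f|_{D_\gamma}$ at them. Consider a point where $\gamma$ meets $\widehat Z_j$ with sign $\varepsilon$. There $D_\gamma$ meets $\widehat Z_j$ transversally in $\C^{n+2}$, with the same sign, because the normal disc has the complex orientation. Hence the local degree is $\varepsilon$ times the local degree of $f$ on a complex slice transversal to $\widehat Z_j$. The latter is the multiplicity $\mu_j$. (If $Z$ is reduced, $f$ is a coordinate system on the slice. In general, the degree of a finite holomorphic germ is the dimension of its local algebra \cite[Chapter 5, \S2]{GH}.) The sum of the numbers $\varepsilon\mu_j$ is $\gamma\cdot\widehat Z$.
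\end{proof}

\section{Proof of Theorem \ref{thm:class}}
\label{sec:main}

The case $k=0$ was done in the introduction, so let $k\ge1$. Consider the closed $n$-forms
$$
\eta_i:=\bigwedge_{j\neq i}(\dd f_j\wedge\dd g_j),\qquad i=1,\ldots,k+1,
$$
and note that $\dd f_j\wedge\eta_i=\dd g_j\wedge\eta_i=0$ for $j\neq i$. Since $\dd\beta=-\frac1F\sum_j\dd f_j\wedge\dd g_j-\frac{\dd F}{F}\wedge\beta$ and $\beta\wedge\beta=0$, we have
$$
\kappa=\frac{(-1)^k\,k!}{F^{k+1}}\sum_ig_i\,\dd f_i\wedge\eta_i .
$$
Now contract the equality
$$
\Delta\,\dd x_0\wedge\cdots\wedge\dd x_{n+1}=\dd f_1\wedge\dd g_1\wedge\cdots\wedge\dd f_{k+1}\wedge\dd g_{k+1}
$$
with $E$. Euler's identity and the relation $\dd(f_ig_i)\wedge\eta_i=\dd F\wedge\eta_i$ give
\begin{align*}
\Delta\,\Omega&=\sum_i\big(d_i\,f_i\,\dd g_i-(d-d_i)\,g_i\,\dd f_i\big)\wedge\eta_i\\
&=\dd F\wedge\sum_id_i\,\eta_i-d\cdot\sum_ig_i\,\dd f_i\wedge\eta_i .
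\end{align*}
Dividing by $F^{k+1}$ we obtain, on $U$,
\begin{equation}
\label{eq:key}
\frac{\Delta\,\Omega}{F^{k+1}}=-\dd\left(\frac{\sum_id_i\,\eta_i}{k\,F^k}\right)-(-1)^k\,\frac{d}{k!}\,\kappa .
\end{equation}
Apply $\res=(-1)^k\Res$. The exact term disappears, and Proposition \ref{prop:arg} yields
$$
p^*\res\left(\frac{\Delta\,\Omega}{F^{k+1}}\right)=-\frac{d}{k!}\,p^*[Z].
$$
By Lemma \ref{lem:cone}, there is $a\in\C$ such that
$$
[Z]+\frac{k!}{d}\res\left(\frac{\Delta\,\Omega}{F^{k+1}}\right)=a\,\theta^k .
$$
Multiplying by $\theta^k$, integrating over $X$ and using \eqref{eq:prim}, we find $\deg(Z)=a\cdot d$. \qed

\section{Proof of Theorem \ref{thm:periods}}
\label{sec:periods}

For $P$ homogeneous of degree $\sigma:=(d-2)(k+1)$ write $\omega_P:=\res(P\Omega/F^{k+1})$. We recall two classical results, neither of which was used above.

The first is due to Carlson and Griffiths \cite{CG}. For $J=(j_0,\ldots,j_q)$ put
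$$
F_J:=\frac{\partial F}{\partial x_{j_0}}\cdots\frac{\partial F}{\partial x_{j_q}},\qquad
\Omega_J:=\iota_{\partial/\partial x_{j_q}}\cdots\,\iota_{\partial/\partial x_{j_0}}\Omega .
$$
Up to a sign, which plays no role in this section, the $(k,k)$-component of $\omega_P$ is represented in $H^k(X,\Omega^k_X)$ by the \v{C}ech cocycle
\begin{equation}
\label{eq:CG}
\frac{1}{k!}\left\{\frac{P\,\Omega_J}{F_J}\right\}_{J=(j_0,\ldots,j_k)}
\end{equation}
for the cover by the open sets $\{\partial F/\partial x_j\neq0\}$. If $P$ vanishes on $Z$, this cocycle pulls back to zero on a desingularization of each $Z_j$. Therefore
\begin{equation}
\label{eq:vanish}
\int_Z\omega_P=0\qquad\text{whenever }P\in\langle f_1,\ldots,f_{k+1}\rangle .
\end{equation}

The second concerns a tuple $A=(a_0,\ldots,a_{n+1})$ of homogeneous polynomials of positive degrees whose only common zero is the origin. The \emph{Grothendieck residue} at the origin is a linear form $\rho_A$ on $\C[x_0,\ldots,x_{n+1}]/\langle A\rangle$, and the following hold (see \cite[Chapter 5, \S\S1--2]{GH} for (i) and (ii), and \cite[Theorem 6.19]{Vo} for Macaulay's theorem (iii)).
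\begin{itemize}
\item[(i)] $\rho_A(\det(\Jac(A)))=\prod_j\deg(a_j)$.
\item[(ii)] If $A'=MA$ is another such tuple, where $M$ is a matrix of polynomials, then $\rho_A(P)=\rho_{A'}(P\det M)$.
\item[(iii)] The part of degree $\sum_j(\deg(a_j)-1)$ of $\C[x_0,\ldots,x_{n+1}]/\langle A\rangle$ has dimension one. By (i), it is spanned by $\det(\Jac(A))$.
\end{itemize}
Taking $A=\nabla F$ in (iii) we see that the number $c$ of Theorem \ref{thm:periods} is well defined.

\begin{proof}[Proof of Theorem \ref{thm:periods}]
If some $g_i$ is constant, then $\Delta=0$, and both sides vanish by \eqref{eq:class} and \eqref{eq:prim}. Assume this is not the case, and let $H':=(g_1,f_1,\ldots,g_{k+1},f_{k+1})$, whose Jacobian determinant is $\Delta'=(-1)^{k+1}\Delta$. Differentiating $F=\sum_if_ig_i$ we get
\begin{equation}
\label{eq:grad}
\nabla F=\Jac(H)^{t}\,H'.
\end{equation}
Since $X$ is smooth, $H'$ vanishes only at the origin. Hence the scheme $Z':=\{g_1=\cdots=g_{k+1}=0\}\subseteq X$ is disjoint from $Z$ and has dimension $k$. Theorem \ref{thm:class} applied to $Z'$ reads
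\begin{equation}
\label{eq:Zprime}
[Z']=\frac{\deg(Z')}{d}\,\theta^k-\frac{k!}{d}\,\omega_{\Delta'} .
\end{equation}
We claim that for every $P$ of degree $\sigma$
\begin{equation}
\label{eq:groth}
\int_Z\omega_P=\frac{(\tpi)^k}{k!}\,\rho_{H'}(P).
\end{equation}
By (iii), it suffices to check this for $P\in\langle H'\rangle$ and for $P=\Delta'$.

Comparing \eqref{eq:class} with \eqref{eq:Zprime} and using \eqref{eq:prim}, we get $\int_{Z'}\omega_P=(-1)^{k+1}\int_Z\omega_P$. So \eqref{eq:vanish}, applied to both $Z$ and $Z'$, shows that the left side of \eqref{eq:groth} vanishes for $P\in\langle H'\rangle$, as does the right side. Next, $\int_Z[Z']=0$ because $Z\cap Z'=\varnothing$. Integrating \eqref{eq:Zprime} over $Z$ we obtain
$$
\int_Z\omega_{\Delta'}=\frac{(\tpi)^k}{k!}\deg(Z)\deg(Z'),
$$
which is \eqref{eq:groth} for $P=\Delta'$, by (i) and B\'ezout's theorem. This proves the claim.

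Finally, \eqref{eq:grad}, (ii) and (i) give
\[
\rho_{H'}(P)=\rho_{\nabla F}(P\Delta)=c\cdot\rho_{\nabla F}(\det(\Hess(F)))=c\,(d-1)^{n+2}.\qedhere
\]
\end{proof}

\section{Final remarks}
\label{sec:final}

It remains to compare sign conventions; the proofs above do not depend on this. In \cite{V1} the sign of the residue is fixed by taking exactly the cocycle \eqref{eq:CG} as its $(k,k)$-component, the \v{C}ech--de Rham differential being $D=\dd+(-1)^r\delta$ on cochains of $r$-forms. To see that this is our $\res=(-1)^k\Res$, we repeat the reduction of the order of the pole from \cite{CG}, keeping track of the signs.

The form $\dd F\wedge\Omega$ is divisible by $F$. Contracting it with $\partial/\partial x_{j_0},\ldots,\partial/\partial x_{j_q}$ in this order, we get
$$
\sum_{l=0}^q(-1)^l\frac{\partial F}{\partial x_{j_l}}\,\Omega_{J\setminus j_l}\equiv(-1)^q\,\dd F\wedge\Omega_J\pmod F .
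$$
Let $\xi_q$ be the $q$-cochain of $(n-q)$-forms $\{P\Omega_J/(F_JF^{k-q})\}$. Modulo terms with poles of lower order, which do not affect the $(k,k)$-component of the residue, the last congruence gives
$$
\frac{P\,\Omega}{F^{k+1}}\equiv\frac{\dd F}{F}\wedge\xi_0,\qquad
D\xi_q\equiv-\frac{\dd F}{F}\wedge\big((k-q)\,\xi_q+\xi_{q+1}\big)\quad(0\le q<k).
$$
So $P\Omega/F^{k+1}$ reduces to $\frac{(-1)^k}{k!}\frac{\dd F}{F}\wedge\xi_k$. The map $\frac{\dd F}{F}\wedge\psi\mapsto\psi|_X$ anticommutes with $D$, and on global smooth closed forms with a logarithmic pole it computes \eqref{eq:leray}. Hence it induces $\Res$, and the $(k,k)$-component of $(-1)^k\Res(P\Omega/F^{k+1})$ is $\xi_k/k!$, which is \eqref{eq:CG}.

Thus Theorems \ref{thm:class} and \ref{thm:periods} agree with those of \cite{V1}, signs included. To state them with Leray's residue instead, one multiplies the residue term of \eqref{eq:class} and the right side of the period formula by $(-1)^k$.

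\end{document}
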